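\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\overline G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Normal subgroups of monomial groups of odd order and a positivity property of Clifford obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group of odd order. Dornhoff's question, whether a normal subgroup of an M-group is an M-group, has been open for such groups since 1967. We answer it affirmatively for two classes of groups in which the Fitting height and the number of primes are unbounded. Suppose that $G/F(G)$ has $p$-length at most one for every $p$. We show that if every irreducible character of $G$ can be carried to a linear character by Clifford correspondences over linear characters, then the same holds for every subnormal subgroup of $G$. If the Sylow subgroups of $G/F(G)$ have cyclic derived subgroups, we show that it suffices for $G$ to be an M-group. We also give a criterion in terms of centralizers. The proofs rest on the fact that certain sums of Clifford obstructions count conjugacy classes. The question for arbitrary groups of odd order is not settled here.
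\end{abstract}

\section{Introduction}

In this paper we study how monomiality passes from a finite group of odd order to its normal subgroups. Recall that $G$ is an M-group if each of its irreducible characters is induced from a linear character. Dornhoff, \cite{Do}, asked whether normal subgroups of M-groups are M-groups. Dade, \cite{D73}, and van der Waall, \cite{W}, found a counterexample of even order. In odd order, Loukaki gave a positive answer for groups of order $p^aq^b$, see \cite{L1} and \cite{L2}. Huang and Hua, \cite{HH}, recently did so for groups of Fitting height at most $3$. They prove that all the irreducible characters of such an M-group are supermonomial, and they show that this stronger statement fails in Fitting height $4$. We do not resolve the question for all groups of odd order. We resolve it for two classes of groups, both of which contain groups where supermonomiality fails. We first fix some terminology.

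Let $\chi\in\Irr(G)$, let $B\trianglelefteq G$ and let $\lambda$ be a linear constituent of $\chi_B$. The Clifford correspondent $\chi_\lambda\in\Irr(G_\lambda)$ is called a linear reduction of $\chi$. We say that $\chi$ is {\it Clifford monomial} if some sequence of linear reductions carries it to a linear character. In the language of Dade and Loukaki, \cite{DL}, this says that the linear limits of $\chi$ are linear. Such a character is monomial. We call a prime $p$ {\it critical} for $G$ if it divides $|G|$ and has even multiplicative order modulo some other prime divisor of $|G|$.

\medskip
{\it {\bf Theorem A.} Let $G$ be a group of odd order such that $G/O_p(G)$ has $p$-length at most one for every critical prime $p$. If all the irreducible characters of $G$ are Clifford monomial, then so are all the irreducible characters of every subnormal subgroup of $G$. In particular, these subgroups are M-groups.}
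\medskip

The first hypothesis holds if $G/F(G)$ has $p$-length at most one for all $p$. Theorem A is not true character by character, as the following example shows; compare Berger's example in \cite{D81}. Let $E$ and $R$ be extraspecial groups of orders $5^3$ and $3^3$ and of prime exponent. Let $R$ act on $E$ through a quotient of order $3$, irreducibly on $E/Z(E)$. A faithful irreducible character of $E\rtimes R$ reduces to the nilpotent group $E\times C_R(E)$, so it is Clifford monomial. However, for $x\in R\setminus C_R(E)$, its constituents on the normal subgroup $E\la x\ra Z(R)$ are primitive of degree $5$.

Under a restriction on the Sylow subgroups, monomiality itself is enough.

\medskip
{\it {\bf Theorem B.} Let $G$ be an M-group of odd order. Assume that the Sylow subgroups of $G/F(G)$ have cyclic derived subgroups. Then all the irreducible characters of $G$ are Clifford monomial, and every subnormal subgroup of $G$ is an M-group.}
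\medskip

Nothing is assumed about $F(G)$. The M-group of order $3^{19}7^{49}19^7$ constructed in \cite{HH} satisfies the hypothesis, by Lemma 4.1 of that paper, and it has a character which is not supermonomial. Thus Theorems A and B cannot be reached through supermonomiality. Our method also gives a local criterion.

\medskip
{\it {\bf Theorem C.} Let $G$ be a group of odd order which has $p$-length at most one for every critical prime $p$. The following are equivalent.\\
1. All the irreducible characters of $G$ are Clifford monomial.\\
2. Let $p$ be critical, let $u$ be a $p'$-element, let $D$ be a Sylow $p$-subgroup of $C_G(u)$ and let $g\in C_G(u)$ be a $p'$-element which normalizes $D$. Then $D\la g\ra$ is an M-group.\\
3. Statement 2 holds for the elements $u\in O_{p'}(G)$.}
\medskip

We now describe the main tool. Let $X\trianglelefteq G$ and $\theta\in\Irr(X)$. The obstruction to extending $\theta$ to its stabilizer attaches a root of unity $\la k,g\ra_\theta$ to every commuting pair $k,g\in G_\theta/X$. In the example above it is this root of unity which forces the character to be induced, and so hides the action of $x$ on $E$. In \cite{L2} and \cite{HH} the difficulty is removed by constructing a substitute for $\theta$ with better extension properties, on a nilpotent group $X$. We do not construct a substitute. Instead we sum over $\theta$, and $X$ need not be nilpotent.

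\medskip
{\it {\bf Theorem D.} Let $X$ be a normal $p'$-subgroup of a finite group $G$, and assume that $G/X$ has a normal Sylow $p$-subgroup $W$. Let $k,g$ be commuting $p'$-elements of $G/X$ and let $D$ be a $g$-invariant subgroup of $C_W(k)$. Let $\theta$ run over the $\la k,g\ra$-invariant members of $\Irr(X)$ whose stabilizer in $C_W(k)$ is $D$. Then
$$\sum_\theta\la k,g\ra_\theta$$
is the number of $g$-invariant $X$-classes in the coset $k$ whose stabilizer in $C_W(k)$ is $D$. In particular it is a non-negative integer.}
\medskip

Theorem D controls the stabilizer of $\theta$ only inside $C_W(k)$. This is the reason for the hypothesis on derived subgroups in Theorem B.

The plan of the paper is the following. Section \ref{prelim} collects notation and known facts. In Section \ref{struct} we attach a Witt class to an invariant character of a $p$-group and prove a structural lemma on normal $p$-subgroups. In Section \ref{rel} we prove Theorem D and use it to show that these Witt classes vanish. Theorems A--C are deduced in Section \ref{main}.

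\section{Preliminaries}\label{prelim}

\subsection{General notation}

All groups are finite. Except in Section \ref{pairing}, Lemma \ref{lines} and Theorem D, they have odd order and hence are solvable. Stabilizers are denoted by subscripts, and $\Irr(G|\zeta)$ is the set of irreducible characters of $G$ lying over $\zeta$. For an abelian group $B$ we write $B=B_p\times B_{p'}$, and we use the same notation for elements and for linear characters.

We use Clifford theory and coprime action as in Chapters 6, 11 and 13 of \cite{I76}. In particular, under a coprime action an invariant irreducible character has an invariant constituent on any invariant normal subgroup, and an invariant irreducible character of such a subgroup lies under an invariant irreducible character. An irreducible character restricts irreducibly to a normal subgroup whose index is prime to its degree.

\subsection{Linear limits}

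The notions of this section are taken from \cite{DL}. A triple $\mathcal T=(G,N,\psi)$ consists of a group $G$, a normal subgroup $N$ and $\psi\in\Irr(N)$. If $B\le N$ is normal in $G$ and $\lambda$ is a linear constituent of $\psi_B$, then $(G_\lambda,N_\lambda,\psi_\lambda)$ is a linear reduction of $\mathcal T$. A {\it limit} of $\mathcal T$ is a triple obtained from it by successive linear reductions, which has no proper linear reduction. Let $Z(\mathcal T)$ be the largest normal subgroup of $G$ inside $N$ on which $\psi$ is a multiple of a $G$-invariant linear character, and denote that character by $\zeta$. If $\mathcal T$ is a limit, then modulo $\ker\zeta$ every abelian normal subgroup of $G$ inside $N$ lies in the cyclic central subgroup $Z(\mathcal T)$.

\begin{lem}\label{limits} The following hold.\\
1. The group $N^*/Z(\mathcal T^*)$ is the same, up to isomorphism, for all the limits $\mathcal T^*=(G^*,N^*,\psi^*)$ of $\mathcal T$.\\
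2. A linear reduction of a Clifford monomial character is Clifford monomial.\\
3. A linear reduction of a monomial character is monomial.
\end{lem}
\begin{proof}
The first assertion is due to Dade and Loukaki, and we include a proof. Put $Z=Z(\mathcal T)$ and use induction on $|G:Z|$. Every reduction is a composite of reductions in which $B/Z$ is a chief factor. So it suffices to compare two such reductions, given by $(B_1,\lambda_1)$ and $(B_2,\lambda_2)$. If $\zeta$ is trivial on $[B_1,B_2]\le Z$, then up to conjugation the reduction along $B_1B_2$ refines both. Otherwise $\zeta([\cdot,\cdot])$ is a perfect pairing of $B_1/Z$ with $B_2/Z$. Then $G_{\lambda_i}=B_iU$, where $U=G_{\lambda_1}\cap G_{\lambda_2}$. In a module affording $\psi$, the projections $e_i$ on the $\lambda_i$-weight spaces satisfy $e_1e_2e_1=|B_2:Z|^{-1}e_1$, and symmetrically. Hence $\psi_{\lambda_1}$ and $\psi_{\lambda_2}$ agree on $U\cap N$. Since $B_i$ acts by invariant scalars in the $i$-th triple, the further reductions of the two triples correspond to each other through $U$. This proves 1.

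The second assertion is the case $N=G$ of the first. For the third see Lemma 3.15 and Proposition 3.17 in the arXiv version of \cite{L2}, or Problem 6.11 of \cite{I76}.
\end{proof}

We say that $\mathcal T$ has {\it nilpotent limits} if the group in the first assertion is nilpotent. In this case $\psi$ is Clifford monomial, because a non-abelian nilpotent group has a non-central abelian normal subgroup. Note also that if $L\le N$ is normal in $G$ and $\tau\in\Irr(L)$ lies under $\psi$, then every sequence of reductions of $(G,L,\tau)$ gives a sequence of reductions of $\mathcal T$.

\subsection{Symplectic modules}\label{sympl}

A symplectic $\Fp G$-module is {\it hyperbolic} if it has a submodule equal to its own perpendicular. It is {\it anisotropic} if it has no non-zero isotropic submodule. We shall use Theorem 3.2 of \cite{D81}.

\begin{thm}[Dade]\label{dade}
Let $p$ be odd, let $G$ be $p$-solvable and let $H\le G$ have $p$-power index. A symplectic $\Fp G$-module which is hyperbolic for $H$ is hyperbolic for $G$.
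\end{thm}

Let $P$ be a normal $p$-subgroup of $G$, and let $Z\le P\cap Z(G)$ have a faithful linear character $\zeta$. Suppose that every abelian normal subgroup of $G$ inside $P$ lies in $Z$. Then $P/Z$ is elementary abelian, the form $\zeta([\cdot,\cdot])$ makes it an anisotropic symplectic $\Fp G$-module, and exactly one irreducible character of $P$ lies over $\zeta$. See Lemmas 10.34 and 10.36 of \cite{I18}. We say in this situation that $P$ is {\it anisotropic over} $Z$.

Let $A$ be a $p'$-group and let $V$ be a symplectic $\Fp A$-module. Denote by $[V]$ the formal sum, with coefficients modulo $2$, of the non-trivial self-dual composition factors of $V$.

\begin{lem}\label{witt} The following hold.\\
1. $V$ is hyperbolic if and only if $[V]=0$.\\
2. If $V$ is hyperbolic for every cyclic subgroup of $A$, then it is hyperbolic.\\
3. If $p$ has odd order modulo every prime divisor of $|A|$, then $V$ is hyperbolic.
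\end{lem}
\begin{proof}
A hyperbolic module is isomorphic to $U\oplus U^*$ for some $U$, so its class is zero. Conversely, the trivial isotypic component is hyperbolic, and so is the sum of two distinct dual components. A group of odd order has no non-trivial real irreducible character. Hence, on the component of a non-trivial self-dual simple module $S$, the form comes from a Hermitian form over the finite field $\operatorname{End}_A(S)$. Such a form is hyperbolic if its rank is even.

The second assertion is Theorem A of Loukaki, \cite{L3}. It also follows from Artin's induction theorem. In the Grothendieck group, $|A|V$ is an integral combination of modules induced from the restrictions of $V$ to cyclic subgroups, and $|A|$ is odd.

For the third assertion we may now assume that $A$ is cyclic. If it acts on a self-dual simple module through a quotient of order $m$, then
\begin{equation}\label{minus} p^j\equiv-1 \pmod m\quad\mbox{for some } j.\end{equation}
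Under the hypothesis this forces $m=1$.
\end{proof}

\subsection{The commutator pairing}\label{pairing}

Let $X\trianglelefteq G$, $\theta\in\Irr(X)$ and $k\in G_\theta/X$. Extend $\theta$ to the inverse image of $\la k\ra$, and let $\theta_k$ be the restriction of the extension to the coset $k$. This non-zero function is determined up to a root of unity. If $g\in G_\theta/X$ commutes with $k$, define $\la k,g\ra_\theta$ by
$$\theta_k(v^g)=\la k,g\ra_\theta\,\theta_k(v),\qquad v\in k.$$
This is the commutator pairing of the class of $\theta$ in $H^2(G_\theta/X,\mathbb C^*)$. It is therefore bimultiplicative and alternating on every abelian subgroup.

We need the following theorem of Dade and Puig, see \cite{D80} and \cite{T}.

\begin{thm}\label{puig}
Let $X$ be a normal $p'$-subgroup of $T$ and let $E$ be a $p$-subgroup with $XE\trianglelefteq T$. Let $\theta\in\Irr(X)$ be $T$-invariant, with Glauberman correspondent $\theta^*\in\Irr(C_X(E))$. Then $\theta$ and $\theta^*$ determine the same cohomology class on $T/X\simeq N_T(E)/C_X(E)$.
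\end{thm}

\section{Some structural facts about $p$-subgroups}\label{struct}

Let a $p'$-group $A$ act on a $p$-group $E$ and fix $\varphi\in\Irr(E)$. A {\it model} of $\varphi$ is an $A$-invariant pair $(J,\psi)$, with $J\le E$ and $\psi\in\Irr(J)$, such that $\psi^E=\varphi$ and $V=J/Z(\psi)$ is elementary abelian. The commutator makes $V$ a symplectic $\Fp A$-module. Models exist: take a limit of $(E\rtimes A,E,\varphi)$, choosing an $A$-invariant linear character at each step.

\begin{prop}\label{omega}
The class $\omega_A(\varphi)=[V]$ does not depend on the model. Furthermore, the following hold.\\
1. $\omega_A(\varphi)=0$ if and only if $\varphi$ is induced from an $A$-invariant linear character of an $A$-invariant subgroup.\\
2. $\omega_A$ is unchanged by irreducible induction from an $A$-invariant pair.\\
3. Let $A$ act on a $p$-group $F\trianglerighteq E$ and fix $\varphi'\in\Irr(F|\varphi)$. Then every module which occurs in $\omega_A(\varphi')-\omega_A(\varphi)$ is an $A$-composition factor of $F/E$.\\
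4. Let $A$ be abelian, let $k\in A$, and let $\varphi^*\in\Irr(C_E(k))$ be the Glauberman correspondent of $\varphi$. Then $\omega_A(\varphi^*)$ is the sum of those terms of $\omega_A(\varphi)$ on which $k$ acts trivially.
\end{prop}
\begin{proof}
Suppose that $V$ has a self-perpendicular submodule $D/Z(\psi)$. Then an invariant constituent of $\psi_D$ is linear and induces $\varphi$. Conversely, let $\varphi=\mu^E$, where $(D,\mu)$ is invariant and $\mu$ is linear. By Mackey's formula, exactly one double coset of $D$ and $J$ contributes to $[\mu^E,\psi^E]=1$. By Glauberman's lemma it has an $A$-fixed representative, which we may take to be $1$. Thus the $\mu$-weight space of $D\cap J$ in a module affording $\psi$ is a line. The image $V_0$ of $D\cap J$ in $V$ is therefore isotropic. The inverse image of $V_0^\perp$ preserves the line, so $V_0^\perp$ is also isotropic, and $V$ is hyperbolic.

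Now let $V_1$ and $V_2$ come from two models. Then $V_1\perp V_1$ and $V_1\perp V_2$ both come from models of $\varphi\times\varphi$. The first is hyperbolic by Lemma \ref{witt}. By the preceding paragraph so is the second, and $[V_1]=[V_2]$. Assertions 1 and 2 follow, and $\omega_A$ is additive for direct products.

We prove 3. If $E\le E_1\trianglelefteq F$ and $E_1$ is $A$-invariant, the constituents of $\varphi'_{E_1}$ lying over $\varphi$ form one $F_\varphi$-orbit, so one of them is $A$-invariant. We may therefore assume that $S=F/E$ is a simple $A$-module. By Theorem 6.18 of \cite{I76} there are three cases.

If $\varphi'=\varphi^F$ we use 2. If $\varphi'_E=\varphi$ and $(J,\psi)$ is a model of $\varphi'$, then $JE=F$, and $(J\cap E,\psi_{J\cap E})$ is a model of $\varphi$ with the same module. In the last case $\varphi$ is fully ramified in $F$, and its commutator pairing is a non-degenerate form on $S$. Let $H$ be the Heisenberg group of the opposite form, with its natural action of $A$, its central character $\eta_0$ and the irreducible character $\eta$ over $\eta_0$. Let $F_1\le F\times H$ be the inverse image of the diagonal of $S\times S$. The pairing of $\varphi\times\eta_0$ vanishes on the diagonal, so this character has an $A$-invariant extension to $F_1$. The extension induces $\varphi'\times\eta$. By the first two cases, $\omega_A(\varphi')+[S]=\omega_A(\varphi)$.

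Finally, the Glauberman correspondence commutes with irreducible induction from invariant subgroups, by Theorem A of \cite{IN}. So if $(J,\psi)$ is a model of $\varphi$, then $(C_J(k),\psi^*)$ is a model of $\varphi^*$. Its module is $C_V(k)$. This proves 4.
\end{proof}

The next lemma will allow us to pass to groups of $p$-length one. The weight space argument in its proof is that of Lemma 2.1 of \cite{HH}.

\begin{lem}\label{split}
Let $P\trianglelefteq G$ be a $p$-subgroup which is anisotropic over $Z$, and assume that all the members of $\Irr(G|\zeta)$ are monomial. If $P\le R\trianglelefteq G$ and $R/P$ is a $p'$-group, then $R=P\times O_{p'}(R)$.
\end{lem}
\begin{proof}
Let $\pi$ be the irreducible character of $P$ over $\zeta$ and let $\widehat\pi$ be its canonical extension to $R$. An invariant $p$-special character of a normal subgroup lies under a $p$-special character of the whole group, see Section 4 of \cite{I84}. So there is a $p$-special $\chi\in\Irr(G|\zeta)$. Its degree is a power of $p$, and $\chi_R$ is a multiple of $\widehat\pi$.

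Write $\chi=\mu^G$ with $\mu$ a linear character of $H\ge Z$. Since $|G:H|$ is a power of $p$, $H$ contains a Hall $p'$-subgroup $X$ of $R$. By Mackey's formula $(\mu_{H\cap R})^R$ is a multiple of $\widehat\pi$. Hence $\mu_{H\cap R}$ and $\mu_{H\cap P}$ occur in $\widehat\pi$ with the same multiplicity, namely $|P:H\cap P|/\pi(1)$. Thus $X$ acts by scalars on the $\mu_{H\cap P}$-weight space $U$ of $\widehat\pi$.

Put $V=P/Z$ and $V_0=(H\cap P)/Z$, and let $C/Z=V_0^\perp$. The subspace $V_0$ is isotropic and $C$ preserves $U$. So $[C,X]$ acts trivially on $U$, and hence so does $[[C,X],C]\le Z$. This gives $[V_0^\perp,X]\le V_0$. Consider the non-degenerate $G$-submodule $V_1=[V,X]=[V,R]$. The perpendicular of $V_0\cap V_1$ in $V_1$ is $V_0^\perp\cap V_1=[V_0^\perp,X]$, so $V_1$ is hyperbolic for $H$. By Theorem \ref{dade} it is hyperbolic for $G$. Since it is anisotropic, it is zero, and $X$ centralizes $P$.
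\end{proof}

\section{Relative character theory}\label{rel}

\subsection{Modules which are sums of lines}

Let $\F$ be an algebraic closure of $\Fp$. We fix a homomorphism from the ring of algebraic integers onto $\F$ and use it to define Brauer characters.

\begin{lem}\label{lines}
Let $C$ be a group with a normal Sylow $p$-subgroup $W$. Let $M$ be an $\F C$-module which is a direct sum of lines permuted by $C$. For such a line $\ell$, let $\kappa_\ell$ be the Brauer character of $C_\ell$ on $\ell$. Let $g$ be a $p'$-element and let $D\le W$ be $g$-invariant. Then
$$n(D,g)=\sum_{g\ell=\ell,\ W_\ell=D}\kappa_\ell(g)$$
does not depend on the decomposition of $M$.
\end{lem}
\begin{proof}
We use the Brauer construction, see \cite{Br}. A $p$-group which fixes a line acts trivially on it. Hence the quotient of $M^D$ by the traces from the proper subgroups of $D$ is isomorphic, as an $N_C(D)$-module, to the sum of the $D$-fixed lines. Its Brauer character at $g$ is $\sum n(D_1,g)$, the sum being over the $g$-invariant subgroups $D_1$ with $D\le D_1\le W$. The lemma follows by induction on $|W:D|$.
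\end{proof}

Let $X$ be a normal $p'$-subgroup of $G$ such that $\bG=G/X$ has a normal Sylow $p$-subgroup $W$. A bar denotes the image in $\bG$. Let $Z$ be a central subgroup of $G$ with $Z_{p'}\le X$, and let $\zeta\in\Irr(Z)$. For a $p'$-element $u\in G$ put
$$C(u)=\{g\in G\mid [u,g]\in Z_{p'}\},\qquad \kappa_u(g)=\zeta([u,g]).$$
Then $\kappa_u$ is a linear character of $C(u)$ of $p'$-order.

Fix a $p'$-element $k\in\bG$. Let $M_k$ be the space of functions $f$ from the coset $k$ to $\F$ which are invariant under conjugation by $X$ and satisfy $f(zv)=\zeta(z)f(v)$ for $z\in Z_{p'}$. The group $C_{\bG}(k)$ acts on $M_k$ by $(gf)(v)=f(v^g)$. There are two decompositions of $M_k$ into permuted lines.

1. The functions supported on $Z_{p'}u^X$ form a line if $\kappa_u$ is trivial on $C(u)\cap X$, and they vanish otherwise. The stabilizer of this line is $\overline{C(u)}$, and it acts by $\kappa_u$.

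2. Let $\theta$ run over the $k$-invariant members of $\Irr(X|\zeta_{p'})$. The functions $\theta_k$ form an orthonormal basis of the complex analog of $M_k$, which has the same dimension as $M_k$ by 1. Since $p\nmid|X|$, the orthogonality relations show that their reductions form a basis of $M_k$. The stabilizer of the line of $\theta_k$ is $C_{\bG_\theta}(k)$, and it acts by $\la k,\cdot\ra_\theta$.

\begin{proof}[Proof of Theorem D]
Take $Z=1$ and apply Lemma \ref{lines} to these two decompositions.
\end{proof}

\subsection{A counting formula}

We keep the notation above and we identify $Z_p$ with its image in any section by a $p'$-group. For a $p'$-element $g$ fixing an irreducible character $\varphi$ of a $p$-group, put $\beta(\varphi,g)=1$ if $\omega_{\la g\ra}(\varphi)\ne0$, and $\beta(\varphi,g)=0$ otherwise.

Let $C\ge Z_p$ be a group of $p$-length at most one in which $Z_p$ is central. Put $D=O_{p',p}(C)/O_{p'}(C)$. For a linear character $\kappa$ of $C$ of $p'$-order define
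$$s(C,\kappa)=\sum_\varphi\frac1{|H_\varphi|}\sum_{g\in H_\varphi}\kappa(g)\beta(\varphi,g).$$
Here $\varphi$ runs over representatives of the $C$-orbits on $\Irr(D|\zeta_p)$, and $H_\varphi$ is a Hall $p'$-subgroup of $C_\varphi$. A normal $p'$-subgroup $X_0$ of $C$ lies in every $H_\varphi$ and centralizes $D$. So $s(C,\kappa)=s(C/X_0,\kappa)$ if $\kappa$ is trivial on $X_0$, and $s(C,\kappa)=0$ otherwise. If the Sylow $p$-subgroup $D$ of $C$ is normal, then the $p'$-elements of a coset $gD$, with $g$ a $p'$-element, form one $D$-class. Hence in this case
\begin{equation}\label{sw}
s(C,\kappa)=\frac1{|C|}\sum_g\kappa(g)w(D,g),\qquad w(D,g)=|C_D(g)|\sum_{\varphi^g=\varphi}\beta(\varphi,g),
\end{equation}
where $g$ runs over the $p'$-elements of $C$ and $\varphi\in\Irr(D|\zeta_p)$. Now define
$$\Sigma(G,\zeta)=\sum_u s(C(u),\kappa_u),$$
where $u$ runs over the $p'$-elements of $G$ modulo conjugation and multiplication by $Z_{p'}$. This number does not depend on $X$. If $Z$ is a $p$-group, its terms are the non-negative numbers $s(C_G(u),1)$.

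By a {\it pair} we mean $(\theta,\varphi)$, where $\theta\in\Irr(X|\zeta_{p'})$ and $\varphi\in\Irr(W_\theta|\zeta_p)$. Its stabilizer $I$ in $\bG$ has the normal Sylow $p$-subgroup $W_\theta$. Let $A$ be a Hall $p'$-subgroup of $I$. For commuting $k,g\in A$ put $b(k,g)=1$ if $k$ acts trivially on some term of $\omega_{\la k,g\ra}(\varphi)$, and $b(k,g)=0$ otherwise. Define
$$\sigma(\theta,\varphi)=\frac1{|A|}\sum_{k,g\in A,\ kg=gk}\la k,g\ra_\theta\,b(k,g).$$

\begin{prop}\label{formula}
$\Sigma(G,\zeta)=\sum\sigma(\theta,\varphi)$, the sum being over the $G$-orbits of pairs.
\end{prop}
\begin{proof}
Fix a $p'$-element $k\in\bG$ and put $C=C_{\bG}(k)$. For any decomposition of $M_k$ into permuted lines, \eqref{sw} gives
$$\sum_{\ell \bmod C}s(C_\ell,\kappa_\ell)=\frac1{|C|}\sum_{g}\sum_D w(D,g)n(D,g).$$
By Lemma \ref{lines} this is the same for our two decompositions. The first gives the contribution to $\Sigma(G,\zeta)$ of those $u$ for which $\overline u$ is conjugate to $k$. Indeed, the classes which support no line contribute zero. The second gives
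$$\sum_{\theta \bmod C}s\bigl(C_{\bG_\theta}(k),\la k,\cdot\ra_\theta\bigr).$$
The Sylow $p$-subgroup of $C_{\bG_\theta}(k)$ is $C_{W_\theta}(k)$. Its irreducible characters over $\zeta_p$ are the Glauberman correspondents $\varphi^*$ of the $k$-invariant $\varphi\in\Irr(W_\theta|\zeta_p)$. This correspondence is equivariant, and $\beta(\varphi^*,g)=b(k,g)$ by the fourth assertion of Proposition \ref{omega}.

Summing over the classes of $k$, we obtain a sum over the orbits of triples $(k,\theta,\varphi)$ with $k$ fixing $(\theta,\varphi)$. For a given pair, the $p'$-classes of $I$ are represented by the classes of $A$, and $C_A(k)$ is a Hall $p'$-subgroup of $C_I(k)$. So the pair contributes $\sigma(\theta,\varphi)$.
\end{proof}

\subsection{Clifford monomial characters}

\begin{prop}\label{cm}
If all the members of $\Irr(G|\zeta)$ are Clifford monomial, then $\Sigma(G,\zeta)=0$.
\end{prop}
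\begin{proof}
We use induction on $|G:Z|$. By Proposition \ref{formula} we may factor out $\ker\zeta$. Suppose first that no abelian normal subgroup properly contains $Z$. Then any $\chi\in\Irr(G|\zeta)$ is faithful and has no proper linear reduction. So $\chi$ is linear, $G=Z$, and all the values of $\beta$ are zero.

Now let $B>Z$ be an abelian normal subgroup. We claim that
\begin{equation}\label{add}\Sigma(G,\zeta)=\sum_\lambda\Sigma(G_\lambda/\ker\lambda,\lambda),\end{equation}
where $\lambda$ runs over the $G$-orbits on $\Irr(B|\zeta)$. The right side vanishes by Lemma \ref{limits} and induction, so this will finish the proof.

We compute the left side by Proposition \ref{formula} with $X=O_{p'}(G)$, and the terms on the right with the image of $X_\lambda$. Note that $X$ contains $B_{p'}$ and centralizes $B_p$. Say that $(\theta,\varphi)$ lies over $\lambda$ if $\theta$ lies over $\lambda_{p'}$ and $\varphi$ lies over $\lambda_p$. The inverse image of $W_\theta$ in $G$ is transitive on these $\lambda$. So the $G$-orbits of pairs correspond to the $G_\lambda$-orbits of pairs over $\lambda$, as $\lambda$ runs over orbit representatives.

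Let $(\theta,\varphi)$ lie over $\lambda$, and let $\theta_\lambda$ and $\varphi_\lambda$ be the Clifford correspondents over $\lambda_{p'}$ and $\lambda_p$. By the Frattini argument, the stabilizer of $\theta_\lambda$ in $G_\lambda$ maps onto the stabilizer of $\lambda_p$ in $\bG_\theta$. Hence $(\theta,\varphi)\mapsto(\theta_\lambda,\varphi_\lambda)$ is an equivariant bijection onto the pairs for $G_\lambda/\ker\lambda$. The stabilizer of the new pair is $I_{\lambda_p}$. Since $I=W_\theta I_{\lambda_p}$, we may use the same group $A$ for both pairs. The pairings agree, since extensions of $\theta_\lambda$ induce extensions of $\theta$. The functions $b$ agree by the second assertion of Proposition \ref{omega}. Thus $\sigma(\theta,\varphi)=\sigma(\theta_\lambda,\varphi_\lambda)$, and \eqref{add} follows.
\end{proof}

\subsection{Monomial characters}

In this section $Z$ is a $p$-group. The following lemma is a variant of Lemma 2.3 of \cite{HH}, and we follow its proof.

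\begin{lem}\label{good}
Assume that all the members of $\Irr(G|\zeta)$ are monomial. Let $(\theta,\varphi)$ be a pair with stabilizer $I$, and let $x\in I$ be a $p'$-element such that $\la x,c\ra_\theta=1$ for all $c\in C_I(x)$. Then $\omega_{\la x\ra}(\varphi)=0$.
\end{lem}
\begin{proof}
Put $E=W_\theta$, and let $Y$ and $T$ be the inverse images of $E$ and $I$ in $G$. Let $\widehat\theta$ be the canonical extension of $\theta$ to $Y$. Then $\tau=\widehat\theta\varphi\in\Irr(Y)$ has stabilizer $T$ in $G_\theta$.

Fix an extension of $\theta$ to $X\la x\ra$. Exactly one extension of $\widehat\theta$ to $Y\la x\ra$ restricts to it. Multiplying by the canonical extension of $\varphi$, we get an extension of $\tau$ which is fixed by $C_I(x)$. By coprime action, $C_I(x)$ covers the centralizer of $x$ in $I/E$. Restrict this extension to the coset $Yx$, extend it by zero to $Y\la x\ra$, and induce to $T$. The result is non-zero on $Yx$, and it is a linear combination of the members of $\Irr(T|\tau)$. So some $\xi\in\Irr(T|\tau)$ does not vanish identically on $Yx$.

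The character $\xi^G$ is irreducible and monomial. It is therefore induced from a character of $p'$-degree of a subgroup which contains $X$. After conjugating and passing to the Clifford correspondent over $\theta$, we find that $\xi^{G_\theta}$ is induced from a character $\rho_1$ of $p'$-degree of some $H_1$, where $X\le H_1\le G_\theta$. Put $D=\overline{H_1}\cap E$. By Mackey's formula, after a conjugation in $G_\theta$, the characters $\rho_1$ and $\tau$ have a common constituent on $H_1\cap Y$. It has the form $\widehat\theta\mu$, where $\mu\in\Irr(D)$ lies under $\varphi$. Since $p\nmid\rho_1(1)$, $\mu$ is linear.

Let $\rho\in\Irr(H)$ be the Clifford correspondent of $\rho_1$ over $\widehat\theta\mu$. As $D$ is a normal Sylow subgroup of $\overline H$, $\mu$ extends to a linear character $\widetilde\mu$ of $\overline H$. Write $\rho=\widetilde\mu\eta$. Then $\eta$ lies over the irreducible character $\widehat\theta_{H\cap Y}$, so it extends to a character $\widehat\eta$ of $HY$ by Lemma 2.11 of \cite{I18}. Now
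$$\rho^{HY}=\widehat\eta\cdot\widetilde\mu^{\,\overline HE}$$
is irreducible. Hence its second factor is irreducible, and it has $p$-power degree. So its restriction $\mu^E$ is irreducible, and $\mu^E=\varphi$. It follows that $H\le T$ and $\xi=\rho^T$.

Since $\xi$ does not vanish on $Yx$, an $I$-conjugate of $x$ lies in $\overline HE$. As $\overline H$ contains a Hall $p'$-subgroup of $\overline HE$, an $I$-conjugate of $x$ lies in $\overline H$. Thus $x$ fixes an $I$-conjugate of $(D,\mu)$, and the first assertion of Proposition \ref{omega} applies.
\end{proof}

\begin{prop}\label{mon}
Assume that all the members of $\Irr(G|\zeta)$ are monomial, and that a Sylow $p$-subgroup of $G/O_p(G)$ has a cyclic derived subgroup. Then $\Sigma(G,\zeta)=0$.
\end{prop}
\begin{proof}
By Proposition \ref{formula} it suffices to show that $\omega_A(\varphi)=0$ for every pair. Suppose not, and choose a counterexample $(\theta_0,\varphi)$ with $E=W_{\theta_0}$ of maximal order. By Lemma \ref{witt}, $\omega_{\la x\ra}(\varphi)\ne0$ for some $x\in A$. Let $\Theta$ be the set of $x$-invariant $\theta\in\Irr(X)$ with $W_\theta=E$. Let $C$ be the stabilizer of $(E,\varphi)$ in $C_{\bG}(x)$. The character of $C$ on the complex span of the functions $\theta_x$, $\theta\in\Theta$, is
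$$t(c)=\sum_{\theta\in\Theta,\ \theta^c=\theta}\la x,c\ra_\theta.$$
We shall prove that $t(c)\ge0$ for all $c$. Since $t(1)>0$, it follows that $C$ has a non-zero fixed vector. Then some $\theta\in\Theta$ satisfies $\la x,c\ra_\theta=1$ for all $c\in C_\theta$, and Lemma \ref{good}, applied to $(\theta,\varphi)$, gives a contradiction.

If $c_p\notin E$ then $t(c)=0$, and if $c_p\in E$ then $t(c)=t(c_{p'})$. So let $y\in C$ be a $p'$-element and put $\Gamma=\la x,y\ra$. Choose a term $S$ of the non-zero class $\omega_\Gamma(\varphi)$. Let $W_0\le E$ be the image of $O_p(G)$. The group $\Gamma$ acts on $S$ through a cyclic group of order $m$ satisfying \eqref{minus}. It acts on the cyclic group $[W,W]W_0/W_0$ through a cyclic group of order dividing $p-1$. Since $m$ is odd, it is prime to $p-1$. So $\Gamma$ acts on the two groups together through a cyclic quotient. A subgroup of $\mathbb Z^2$ with finite cyclic quotient contains a member of a basis. Hence there is a generating pair $(k,g)$ of $\Gamma$, obtained from $(x,y)$ by an element of $SL_2(\mathbb Z)$, such that $k$ centralizes both $S$ and $[W,W]W_0/W_0$. We have $\la k,g\ra_\theta=\la x,y\ra_\theta$ for all $\Gamma$-invariant $\theta$.

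Let $\theta$ be fixed by $E\Gamma$ and put $F=W_\theta$. We claim that
\begin{equation}\label{detect}F=E\quad\Longleftrightarrow\quad C_{N_F(E)/E}(k)=1.\end{equation}
Suppose that $F>E$. If $E\trianglelefteq F$, choose a $\Gamma$-invariant $\varphi'\in\Irr(F|\varphi)$. By the maximality of $|E|$ we have $\omega_\Gamma(\varphi')=0$. By the third assertion of Proposition \ref{omega}, $S$ occurs in $F/E$, so $k$ has a non-trivial fixed point there. If $E$ is not normal in $F$, then $E<E[F,F]$. So $N_{E[F,F]}(E)/E$ is a non-trivial section of $[W,W]W_0/W_0$, and $k$ centralizes it. This proves \eqref{detect}.

Lift $E$ to a $p$-subgroup of $G$. The Glauberman correspondence $\theta\mapsto\theta^*$ is an $N_G(E)$-equivariant bijection from the $E$-invariant members of $\Irr(X)$ onto $\Irr(C_X(E))$. By Theorem \ref{puig} it preserves $\la k,g\ra$. By \eqref{detect}, $t(y)$ is the sum of $\la k,g\ra_{\theta^*}$ over the $\Gamma$-invariant $\theta^*$ which have trivial stabilizer in $C_{N_W(E)/E}(k)$. Theorem D, applied to $N_G(E)/E$ and the image of $C_X(E)$, shows that $t(y)\ge0$.
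\end{proof}

\section{Monomiality theorems}\label{main}

Let $Z$ be a central $p$-subgroup of $G$ and let $\zeta\in\Irr(Z)$. We consider three hypotheses on $(G,\zeta)$.\\
I. $G/O_p(G)$ has $p$-length at most one, and all the members of $\Irr(G|\zeta)$ are Clifford monomial.\\
II. $G/O_p(G)$ has $p$-length at most one, its Sylow $p$-subgroups have cyclic derived subgroups, and all the members of $\Irr(G|\zeta)$ are monomial.\\
III. $G$ has $p$-length at most one, and $s(C_G(u),1)=0$ for all $u\in O_{p'}(G)$.

Let $B\ge Z$ be a normal $p$-subgroup and let $\lambda\in\Irr(B|\zeta)$ be linear. By Lemma \ref{limits}, each of I and II passes from $(G,\zeta)$ to $(G_\lambda/\ker\lambda,\lambda)$.

\begin{prop}\label{key}
Assume I, II or III. Let $X_1\le Y\le N$ be normal subgroups of $G$ with $Z\le Y$, such that $X_1$ and $N/Y$ are $p'$-groups and $Y/X_1$ is a $p$-group. Let $\theta\in\Irr(X_1)$, put $E_1=Y_\theta/X_1$, and let $\varphi_1\in\Irr(E_1|\zeta)$. If a $p'$-subgroup $K$ of $G$ fixes $\theta$ and $\varphi_1$, then $K\cap N$ acts trivially on every term of $\omega_K(\varphi_1)$.
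\end{prop}
\begin{proof}
Assume III, and use the notation of Section \ref{rel} with $X=O_{p'}(G)$. Let $E$ be the Sylow $p$-subgroup of $\overline{G_\theta}$. Every $p$-subgroup of $YX$ lies in $Y$, so we may identify $E_1$ with $E\cap\overline Y$. Then $E/E_1$ embeds in $W/\overline Y$, which is centralized by the normal $p'$-subgroup $\overline N/\overline Y$. Choose a $K$-invariant $\varphi\in\Irr(E|\varphi_1)$. By the third assertion of Proposition \ref{omega} and by Lemma \ref{witt}, it suffices to show that $\beta(\varphi,x)=0$ for all $x\in K$.

Consider the $\F\bG$-module of functions on $X_1$ which are invariant under conjugation by $X$. It has two permutation bases: the sums of the $X$-orbits on $\Irr(X_1)$, and the indicator functions of the $X$-classes in $X_1$. The orbit of $\theta$ shows that $n(E,\overline x)>0$. By Lemma \ref{lines} there is $u\in X_1$ such that $\overline{C_G(u)}$ contains $\overline x$ and has the Sylow $p$-subgroup $E$. Since $s(C_G(u),1)=0$, we get $\beta(\varphi,x)=0$.

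Now assume I or II and use induction on $|G:Z|$. We may assume that $\zeta$ is faithful. Put $P=O_p(G)$. This group centralizes $X_1$, and $N$ centralizes $YP/Y$. By the third assertion of Proposition \ref{omega} we may replace $Y$ and $N$ by $YP$ and $NP$, and $\varphi_1$ by a $K$-invariant character over it. So let $P\le Y$.

If $P$ is anisotropic over $Z$, Lemma \ref{split} gives $O_{p,p'}(G)=P\times O_{p'}(G)$, so that $G$ has $p$-length at most one. By Proposition \ref{cm} or Proposition \ref{mon}, $\Sigma(G,\zeta)=0$. Its terms are non-negative, so III holds and we are done. Otherwise there is an abelian normal subgroup $B$ of $G$ with $Z<B\le P$. Choose a $K$-invariant $\lambda\in\Irr(B)$ under $\varphi_1$. The Clifford correspondent of $\varphi_1$ over $\lambda$ has the same class $\omega_K$ as $\varphi_1$. We now apply induction to $G_\lambda/\ker\lambda$ and the images of $X_1\le Y_\lambda\le N_\lambda$.
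\end{proof}

For M-groups of odd order $p^aq^b$, the conclusion of the next theorem is the route by which Loukaki obtained her result, see \cite{L1} and \cite{L2}.

\begin{thm}\label{nil}
Let $G$ have odd order, and assume that for each critical prime one of I, II and III holds with $Z=1$. Then every triple $(G,N,\psi)$ has nilpotent limits.
\end{thm}
\begin{proof}
We use induction on $|N|$. Let $N/L$ be a chief factor of $G$, a $q$-group. Fix a prime $p\ne q$ dividing $|N|$. We shall find a sequence of reductions after which, modulo the kernel of the central character, the Sylow $p$-subgroup of the reduced group $N^*$ is a direct factor. This property passes to sections, and so to a limit. By Lemma \ref{limits} it then holds in one limit for all $p\ne q$ at once, and the theorem follows.

Suppose that $p$ is not critical. Pass to a limit $(G^*,L^*,\tau^*)$ for a constituent of $\psi_L$, and factor out the kernel of its central character. By induction $L^*$ is nilpotent. Its Sylow $p$-subgroup is anisotropic over a central subgroup. The corresponding module is hyperbolic for a Hall $p'$-subgroup of $G^*$ by Lemma \ref{witt}, so it is zero by Theorem \ref{dade}. Thus the Sylow $p$-subgroup of $N^*=N\cap G^*$ is central.

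Suppose that $p$ is critical. In case III put $X_1=O_{p'}(L)$ and $Y=O_{p',p}(L)$. In cases I and II put $Y=O_{p,p',p}(L)$. In all cases $N/Y$ is a $p'$-group. Let $\tau\in\Irr(Y)$ lie under $\psi$. By induction $(G,Y,\tau)$ has nilpotent limits.

In cases I and II we first pass to a limit for a constituent of $\tau$ on $O_p(L)$, and factor out the kernel of its central character. We keep the letters $G$, $N$, $Y$ and $\tau$ for the reduced objects. The hypothesis now holds for some $(G,\zeta)$, and the reduced $O_p(L)$ is anisotropic over $Z$. Applying Lemma \ref{split} to the reduced $O_{p,p'}(L)$, we see that $Y$ has a normal Hall $p'$-subgroup $X_1$. So in all three cases $X_1\le Y\le N$ are as in Proposition \ref{key}.

Continue to a limit $(G^*,Y^*,\tau^*)$ of $(G,Y,\tau)$. Modulo the kernel of the central character, $Y^*$ is the direct product of its Sylow subgroups, each of them anisotropic. Hence $\tau^*=\alpha\gamma$, where both factors are $G^*$-invariant, $\alpha$ has $p'$-degree, and $\gamma$ is an irreducible character of $J=Y^*X_1/X_1$. Moreover $V=J/Z(\gamma)$ is an anisotropic $\Fp G^*$-module.

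The character $(\tau^*)^{Y^*X_1}=\alpha^{Y^*X_1}\gamma$ is irreducible. So $\alpha^{Y^*X_1}$ is irreducible of $p'$-degree, and it restricts to some $\theta\in\Irr(X_1)$. Put $E_1=Y_\theta/X_1\ge J$ and let $\widehat\theta$ be the canonical extension of $\theta$ to $Y_\theta$. Then $\alpha^{Y^*X_1}=\widehat\theta\nu$ on $Y^*X_1$ for a unique linear character $\nu$ of $J$. Since
$$(\tau^*)^{Y_\theta}=\widehat\theta\cdot(\nu\gamma)^{E_1}$$
is irreducible, so is $\varphi_1=(\nu\gamma)^{E_1}$, and it lies over $\zeta$. All these characters are $G^*$-invariant. Let $K$ be a Hall $p'$-subgroup of $G^*$. Then $(J,\nu\gamma)$ is a model of $\varphi_1$, so $\omega_K(\varphi_1)=[V]$.

Put $N^*=N\cap G^*=Y^*(K\cap N)$. Since $Y^*$ centralizes $V$, we have an orthogonal decomposition of $G^*$-modules
$$V=C_V(K\cap N)\perp[V,K\cap N].$$
The two summands have no common $K$-composition factor. By Proposition \ref{key}, the class of the second summand is zero. So it is hyperbolic for $K$, and by Theorem \ref{dade} for $G^*$. Being anisotropic, it vanishes. Thus, modulo the kernel, the Hall $p'$-subgroup $K\cap N$ of $N^*$ centralizes the Sylow $p$-subgroup. This is what we needed.
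\end{proof}

\begin{proof}[Proof of Theorem A]
Hypothesis I holds for every critical prime. By Theorem \ref{nil}, all the irreducible characters of a normal subgroup $N$ are Clifford monomial. A prime which is critical for $N$ is critical for $G$, and $N/O_p(N)$ embeds in $G/O_p(G)$. So $N$ satisfies the hypotheses of the theorem, and we may continue down a subnormal series.
\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $p$. The groups $G/O_p(G)$ and $G/F(G)$ have isomorphic Sylow $p$-subgroups. We show that $H=G/O_{p,p'}(G)$ has a normal Sylow $p$-subgroup. Since $O_{p'}(H)=1$, the group $H/O_p(H)$ acts faithfully on $U=O_p(H)/\Phi(O_p(H))$. Suppose that it has an element $h$ of order $p$. As $|H|$ is odd, Theorem B of Hall and Higman, \cite{HaHi}, says that the minimal polynomial of $h$ on $U$ has degree $p$. Then $[U,h]$ has rank at least $p-1\ge2$, although it is a section of a cyclic derived subgroup. This is impossible.

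Thus II holds for every prime. By Theorem \ref{nil} with $N=G$, all the irreducible characters of $G$ are Clifford monomial. Now Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix a critical prime $p$, a $p'$-element $u$ and a Sylow $p$-subgroup $D$ of $C=C_G(u)$. Take $Z=1$. By the Frattini argument, $s(C,1)=0$ if and only if $\omega_{\la g\ra}(\varphi)=0$ whenever a $p'$-element $g\in N_C(D)$ fixes $\varphi\in\Irr(D)$. By the first assertion of Proposition \ref{omega}, $\omega_{\la g\ra}(\varphi)=0$ exactly when the extensions of $\varphi$ to $D\la g\ra$ are monomial. Every irreducible character of $D\la g\ra$ is induced from such an extension to some $D\la g^j\ra$. So $s(C,1)=0$ if and only if all the groups $D\la g\ra$ are M-groups.

If 1 holds, then $\Sigma(G,1)=0$ by Proposition \ref{cm}. Its terms are non-negative, so they all vanish and 2 follows. Clearly 2 implies 3. Finally, 3 is hypothesis III for every critical prime, so it implies 1 by Theorem \ref{nil}.
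\end{proof}

\end{document}
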